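\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}

\begin{document}

\title[The equivariant Fr\o yshov inequality]{The equivariant Fr\o yshov inequality without an Euler class hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia and Hekmati proved a Fr\o yshov inequality for a cobordism $W$ with an action of a finite group $G$. They assume that a circle extension $G_{\s}$ of $G$ splits and that the Euler class of $H^+(W)$ is non-zero in group cohomology. For every $p$-group we prove an inequality of the same form, for any extension, assuming only the necessary condition $b_+(W/G)=0$. It involves new invariants of rational homology $3$-spheres, whose finiteness follows from the Segal conjecture. For general $G$, these invariants are finite throughout this range exactly when $G_{\s}$ modulo its centre is a $p$-group. An inequality with no dependence on $H^+(W)$ holds exactly when $G_{\s}$ is abelian: for every non-abelian extension we construct smooth counterexamples as branched covers. We also extend the original inequality to non-split extensions.
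\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the range of validity of the equivariant version of Fr\o yshov's inequality \cite{fro}, due to Baraglia and Hekmati \cite{bh}. We begin by recalling their result.

Let $G$ be a finite group. An {\em equivariant cobordism} $(W,\s)$ from $Y_1$ to $Y_2$ will mean the following. The $4$-manifold $W$ is smooth, compact, connected and oriented, with $b_1(W)=0$ and $\partial W=\overline{Y}_1\cup Y_2$. Each $Y_i$ is a rational homology $3$-sphere or is empty. The group $G$ acts smoothly on $W$, preserving the orientation, each $Y_i$, and the isomorphism class of the spin$^c$-structure $\s$. We also write $\s$ for the restrictions to $Y_i$. The lifts of $G$ to the spinor bundles which preserve a reference connection form a central extension
\[
1\to S^1\to G_{\s}\to G\to 1.
\]
Let $H^+(W)$ be an invariant maximal positive definite subspace of $H^2(W;\mathbb{R})$, and put
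\[
\delta(W,\s)=\frac{c_1(\s)^2-\sigma(W)}{8},\qquad b_+(W/G)=\dim H^+(W)^G.
\]

Write $H^*_G=H^*(BG;\mathbb{F})$, where $\mathbb{F}$ is a field and either $\mathbb{F}=\mathbb{Z}_2$ or $|G|$ is odd. Let $e(V)\in H^*_G$ be the Euler class of a real representation $V$. When $G_{\s}$ is split, Baraglia and Hekmati define rational numbers $\delta_{G,c}(Y,\s)$ for non-zero $c\in H^*_G$. They prove \cite[Theorem 4.1]{bh} that if $e=e(H^+(W))$ and $ce\neq0$, then
\begin{equation}\label{eq:bh}
\delta_{G,ce}(Y_1,\s)+\delta(W,\s)\le\delta_{G,c}(Y_2,\s).
\end{equation}
Here the invariants of the empty manifold are zero.

The hypothesis $ce\neq 0$ forces $b_+(W/P)=0$ for some subgroup $P$ of prime power order, so the essential case is that of a $p$-group. For $G=\mathbb{Z}_p$ the condition $b_+(W/G)=0$ is also sufficient \cite[Theorem 5.3]{bh}. For larger groups there is a gap. By a theorem of Serre \cite{ser}, every $p$-group which is not elementary abelian has a representation with $V^G=0$ and $e(V)=0$. The smallest example is twice the sign representation of $\mathbb{Z}_4$. We close this gap for all $p$-groups and remove the splitting hypothesis.

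\subsection{Main results}

We index our invariants by representations in place of cohomology classes.

\begin{theorem}[Equivariant Fr\o yshov inequality]\label{thm:main}
Let $G$ be any finite group, with no assumption on $G_{\s}$. For each finite dimensional real representation $V$ of $G$ there is an invariant $\Delta_{G,V}(Y,\s)\in\mathbb{Q}\cup\{-\infty\}$ with the following properties.
\begin{itemize}
\item[(1)] Every equivariant cobordism satisfies
\[
\Delta_{G,V\oplus H^+(W)}(Y_1,\s)+\delta(W,\s)\le\Delta_{G,V}(Y_2,\s).
\]
\item[(2)] $\Delta_{G,V}(Y,\s)$ is finite if $V^P=0$ for some subgroup $P$ of prime power order. When $G$ is a $p$-group, it is finite if and only if $V^G=0$.
\item[(3)] $\Delta_{G,V}(Y,\s)\ge\delta_{G,c\,e(V)}(Y,\s)$ whenever $G_{\s}$ is split and $c\,e(V)\neq0$.
\end{itemize}
\end{theorem}

Part (1) follows quickly from the definition, and the substance of the theorem is part (2). For a $p$-group it says that every term in (1) is finite precisely when $V^G=0$ and $b_+(W/G)=0$. When $\partial W$ is connected, the theorem implies (\ref{eq:bh}); see Remark \ref{rem:implies}.

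For the empty manifold the invariant is $-\beta(V)$, where $\beta(V)\in\mathbb{Z}_{\ge0}\cup\{\infty\}$ depends only on $V$ and the extension. Taking $Y_1=\emptyset$ and $V=0$ gives the following.

\begin{corollary}\label{cor:bound}
Let $G$ be a $p$-group and let $(W,\s)$ be an equivariant cobordism with $\partial W=Y$ and $b_+(W/G)=0$. Then
\[
\delta(W,\s)\le\Delta_{G,0}(Y,\s)+\beta(H^+(W))<\infty.
\]
In particular $c_1(\s)^2-\sigma(W)$ is bounded above in terms of $b_+(W)$ and the equivariant spin$^c$ boundary.
\end{corollary}

{\bf Arbitrary finite groups.} We will see that $\Delta_{G,V}(Y,\s)$ is finite if and only if $\beta(V)$ is. The next result identifies the extensions for which Corollary \ref{cor:bound} always gives a finite bound.

\begin{theorem}\label{thm:tri}
Let $\Gamma$ be a central extension of $G$ by $S^1$, with centre $Z(\Gamma)$. Let $V$ range over the real representations of $G$ with $V^G=0$.
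\begin{itemize}
\item[(1)] $\beta(V)$ is finite for all $V$ if and only if $\Gamma/Z(\Gamma)$ has prime power order.
\item[(2)] $\beta(V)=0$ for all $V$ if $\Gamma$ is abelian. Otherwise $\beta$ is unbounded.
\end{itemize}
\end{theorem}

Throughout, $1$ counts as a prime power. Theorem \ref{thm:tri} is a special case of Theorem \ref{thm:cone}, which answers the same two questions for the multiples of any one representation.

{\bf The error term is necessary.} One might hope that different invariants would remove the term $\beta(H^+(W))$. They cannot, unless it is already zero by Theorem \ref{thm:tri}(2).

\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be a central extension of $G$ by $S^1$, and consider equivariant cobordisms with $G_{\s}\cong\Gamma$ and $b_+(W/G)=0$.
\begin{itemize}
\item[(1)] If $\Gamma$ is abelian, there is an invariant $\delta^{ab}_G(Y,\s)\in\mathbb{Q}$, zero for $Y=\emptyset$, such that all these cobordisms satisfy
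\[
\delta^{ab}_G(Y_1,\s)+\delta(W,\s)\le\delta^{ab}_G(Y_2,\s).
\]
\item[(2)] If $\Gamma$ is non-abelian, no such invariant exists. There are closed examples with $W/G\cong\#^n\CPbar$ and $\delta(W,\s)$ arbitrarily large. Moreover, if $G$ acts effectively on $Y$ and $(Y,\s)$ has extension $\Gamma$, there are such cobordisms from $(Y,\s)$ to itself with $\delta(W,\s)$ arbitrarily large.
\end{itemize}
\end{theorem}

{\bf Non-split extensions.} The cohomological inequality also survives without a splitting, provided the Euler class is tested in the cohomology of $G_{\s}$.

\begin{theorem}\label{thm:nonsplit}
For any extension $G_{\s}$ and any non-zero homogeneous $c\in H^*_{G_{\s}}$ there is an invariant $\delta_{G,c}(Y,\s)\in\mathbb{Q}$. It agrees with that of \cite{bh} when $G_{\s}$ is split and $c\in H^*_G$. Inequality (\ref{eq:bh}) holds whenever $ce\neq0$ in $H^*_{G_{\s}}$.
\end{theorem}

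It is not enough that $ce\neq0$ in $H^*_G$; see Example \ref{ex:k3}.

Two questions are left open. Our proof that $\beta(V)$ is finite for non-abelian $\Gamma$ gives no explicit bound. And when $\Gamma/Z(\Gamma)$ is not a $p$-group, Theorem \ref{thm:tri} shows only that our method gives no bound for some representations. We do not know whether the last sentence of Corollary \ref{cor:bound} can fail for such groups.

\subsection{Applications}

The slice genus bounds of \cite[Theorem 6.5]{bh} and \cite{bar2} use branched covers of prime degree, because the Euler class usually vanishes for $\mathbb{Z}_{p^k}$. In Section \ref{sec:knots} we obtain a concordance invariant $\Theta^{(q)}(K)\le g_4(K)$ for every prime power $q$. For prime $q$ it is at least as large as the earlier bound.

\subsection{Comparison with other works}

All of the gauge theory that we use is taken from \cite{bh}, which builds on Manolescu \cite{man} and Khandhawit \cite{kha}. Later developments of that theory include computations for groups of prime order \cite{bh2}, further invariants of involutions \cite{bh3,jo}, and $K$-theoretic inequalities for cyclic spin actions \cite{mon}. For closed manifolds, Baraglia \cite{bar1} proved $\delta\le0$ when the Euler class is non-zero in cohomology or $K$-theory. He also proved the inequality for each eigenspace of a $\mathbb{Z}_p$-action. Theorem \ref{thm:sharp}(1) extends the latter statement by passing to fixed points, as in \cite{szy,lima}. The equivariant Seiberg--Witten invariants of \cite{bar3} allow non-split extensions but concern the complementary case $b_+(W/G)>0$.

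The idea of deducing a Borsuk--Ulam theorem for $p$-groups from the Segal conjecture is due to Bartsch \cite{bartsch}. In our setting the Dirac index is a virtual representation, so the target sphere is not bounded in dimension. We deal with this by a second use of the Segal conjecture, of the kind which shows that Mahowald invariants exist \cite{bg}. Mahowald invariants were applied to spin $4$-manifolds in \cite{hlsx}. The relation $\preceq_V$ below is modelled on the local maps of \cite{sto}. The examples in Theorem \ref{thm:sharp}(2) use a variant of the classifying spaces for branched covers in \cite{brand,sam}.

\subsection{Structure of the paper}

Section \ref{sec:spectra} collects what we need about Seiberg--Witten--Floer spectra. In Section \ref{sec:inv} we define the invariants and prove the inequalities. Section \ref{sec:finite} treats finiteness and completes the proofs of Theorems \ref{thm:main} and \ref{thm:tri}. The counterexamples are constructed in Section \ref{sec:branched}, and Section \ref{sec:knots} contains the application to knots.

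\section{Seiberg--Witten--Floer spectra}\label{sec:spectra}

\subsection{Groups and representations}\label{sec:groups}

Fix a central extension $\Gamma$ of $G$ by $S^1$. As in \cite{bh}, a representation of {\em type (1)} is a real representation of $G$. A representation of {\em type (2)} is a complex representation of $\Gamma$ on which $S^1$ acts by scalar multiplication. Dimensions are real for type (1) and complex for type (2). Let $R$ be the group of virtual representations of type (2). The representation $B_{\rm reg}={\rm Ind}_{S^1}^{\Gamma}\mathbb{C}$ is faithful and contains every irreducible representation of type (2). In particular $R$ has finite rank.

The class of $\Gamma$ in $H^2(G;S^1)$ is killed by $|G|$, so it comes from the group of $|G|$-th roots of unity. Hence there is a subgroup $\widehat{G}\subset\Gamma$ of order $|G|^2$ which surjects onto $G$. We fix one.

Let $\N$ be the set of subgroups $N\subset\Gamma$ with $N\cap S^1=1$. It is finite, since $\Gamma$ has finitely many splittings over each subgroup of $G$. For $N\in\N$ the Weyl group $\Gamma_N=N_\Gamma(N)/N$ is a central extension of a finite group $G_N$ by $S^1$. Taking $N$-fixed vectors sends representations of $\Gamma$ of either type to representations of $\Gamma_N$ of the same type. Note that $B_{\rm reg}^N\neq0$, and that $\mathbb{R}[G]^N$ contains the regular representation of $G_N$.

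\subsection{Spectra of type SWF}

We work in the Spanier--Whitehead category $\mathfrak{C}(\Gamma)$ of \cite[\S3.3]{bh}, in which suspensions by representations of types (1) and (2) are inverted. Let $S^V$ be the one-point compactification of $V$ and $a_V\colon S^0\to S^V$ the inclusion.

\begin{definition}
A {\em spectrum of type SWF} is an object $X=\Sigma^{-A-B}X_0$, where $A$ has type (1), $B$ has type (2), and $X_0$ is a finite based $\Gamma$-CW complex. We require that $X_0^{S^1}$ is $G$-homotopy equivalent to $S^A$ and that $S^1$ acts freely on its complement.

Let $V$ have type (1). We write $X\preceq_V X'$ if there is a morphism $f\colon X\to S^V\wedge X'$ such that $f^{S^1}=a_V$, for some stable $G$-equivalences of $X^{S^1}$ and $(X')^{S^1}$ with $S^0$.
\end{definition}

Stable $G$-automorphisms of $S^0$ act on $X$ by smash product. So in this definition the two equivalences may be prescribed in advance. For $D\in R$, the relation $S^D\preceq_VS^0$ means that for some $A$ and some presentation $D=D_0-D_1$ there is a $\Gamma$-map
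\begin{equation}\label{eq:map}
f\colon S^{A\oplus D_0}\to S^{A\oplus V\oplus D_1}
\end{equation}
whose restriction to $S^A$ is the inclusion.

\begin{lemma}\label{lem:formal}
Let $X,X',X''$ be of type SWF.
\begin{itemize}
\item[(1)] $X\preceq_VX$. If $X\preceq_VX'$ and $X'\preceq_{V'}X''$, then $X\preceq_{V\oplus V'}X''$.
\item[(2)] The relation $\preceq_V$ is preserved by smashing with $S^D$ for $D\in R$, and by restriction to the preimage of a subgroup of $G$.
\item[(3)] If $X\preceq_VX'$ and $N\in\N$, then $X^N\preceq_{V^N}(X')^N$ as $\Gamma_N$-spectra.
\item[(4)] There are $D_\pm\in R$ with $S^{D_-}\preceq_0X\preceq_0S^{D_+}$.
\end{itemize}
\end{lemma}
\begin{proof}
The first three parts are immediate from the definition. For (4), the inclusion of $X_0^{S^1}$ gives $S^{-B}\preceq_0X$. The remaining cells of $X_0$ have the form $\Gamma/N\times e^k$ with $N\in\N$. The $N$-fixed set of $S^{A\oplus mB_{\rm reg}}$ is a sphere of dimension at least $2m$. So for large $m$ the equivalence $X_0^{S^1}\to S^A$ extends cell by cell to a map $X_0\to S^{A\oplus mB_{\rm reg}}$. Take $D_+=mB_{\rm reg}-B$.
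\end{proof}

\subsection{Cobordism maps}

Let $g$ be an invariant metric on $Y$ and let $\Gamma=G_{\s}$. In \cite{bh} one finds a spectrum $SWF(Y,\s,g)\in\mathfrak{C}(\Gamma)$ and a rational number $n(Y,\s,g)$. For $Y=\emptyset$ we regard the extension as part of the data, and take these to be $S^0$ and $0$.

\begin{proposition}[\cite{bh}]\label{prop:input}
The spectrum $SWF(Y,\s,g)$ is of type SWF, and the following hold.
\begin{itemize}
\item[(1)] For invariant metrics $g,g'$ we have $SWF(Y,\s,g')\cong S^D\wedge SWF(Y,\s,g)$, where $D\in R$ and $\dim D=n(Y,\s,g')-n(Y,\s,g)$.
\item[(2)] For an equivariant cobordism $(W,\s)$ we have
\[
S^D\wedge SWF(Y_1,\s,g_1)\preceq_{H^+(W)}SWF(Y_2,\s,g_2),
\]
where $D\in R$ and $\dim D=\delta(W,\s)+n(Y_2,\s,g_2)-n(Y_1,\s,g_1)$.
\end{itemize}
\end{proposition}

Part (1) is in \cite[\S3.4]{bh}. Part (2) is in \cite[\S4.1 and the proofs of Theorems 4.1 and 4.5]{bh}, where the maps are constructed without a splitting of $G_{\s}$. The map is the relative Bauer--Furuta map followed by the duality pairing of $Y_1$. On $S^1$-fixed points the first is $a_{H^+(W)}$. The second has degree $\pm1$ on the fixed set of every subgroup of $G$, so it is a stable $G$-equivalence. For closed $W$ the map is the equivariant Bauer--Furuta map of \cite{szy}, \cite[\S2.1]{bar3}.

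\section{Equivariant $\delta$-invariants}\label{sec:inv}

\subsection{Cohomological invariants for any extension}

Let $\Gamma'=\Gamma\times S^1$ act on $\Gamma$-spaces through the multiplication map $\mu\colon\Gamma'\to\Gamma$. Then $H^*_{\Gamma'}=H^*_\Gamma[U]$, whether or not $\Gamma$ splits. For $X=\Sigma^{-A-B}X_0$ of type SWF, let $I(X_0)$ be the image of
\[
\widetilde{H}^*_{\Gamma'}(X_0)\to\widetilde{H}^*_{\Gamma'}(X_0^{S^1})\cong H^*_\Gamma[U].
\]
By the Thom isomorphism, a suspension of type (1) does not change this ideal. A suspension by $B'$ of type (2) multiplies it by the $\Gamma'$-equivariant Euler class of $B'$, which is a monic polynomial in $U$ of degree $\dim B'$.

For a non-zero homogeneous $c\in H^*_\Gamma$, let $k_c$ be the least degree in $U$ of an element of $I(X_0)$ with leading coefficient $c$. Put
\[
\delta_c(X)=k_c-\dim B.
\]
This is unchanged by a simultaneous suspension of $X_0$ and enlargement of $A\oplus B$. It is finite, because $X\preceq_0S^{D_+}$ puts a monic polynomial in the ideal of some suspension of $X_0$. Clearly $\delta_c(S^0)=0$ and $\delta_c(S^D\wedge X)=\delta_c(X)+\dim D$.

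\begin{lemma}\label{lem:coh}
If $X\preceq_VX'$ and $c\,e(V)\neq0$ in $H^*_\Gamma$, then $\delta_{c\,e(V)}(X)\le\delta_c(X')$.
\end{lemma}
\begin{proof}
After suspending, we may present $X$ and $X'$ with the same $A$ and $B$, and represent the morphism by a map $X_0\to S^V\wedge X'_0$. Restriction to the $S^1$-fixed sets gives $I(X'_0)\,e(V)\subseteq I(X_0)$. Now compare leading terms.
\end{proof}

For $\Gamma=S^1$, $\mathbb{F}=\mathbb{Z}_2$ and $c=1$ we simply write $\delta(X)$.

\begin{proof}[Proof of Theorem \ref{thm:nonsplit}]
Put $\delta_{G,c}(Y,\s)=\delta_c(SWF(Y,\s,g))-n(Y,\s,g)$. By Proposition \ref{prop:input} and Lemma \ref{lem:coh}, this is independent of $g$ and satisfies (\ref{eq:bh}).

Suppose $\Gamma=G\times S^1$ and $c\in H^*_G$. The invariant of \cite[Definition 3.7]{bh} is given by the same leading coefficient rule, applied to the image of $\widetilde{H}^*_\Gamma(X_0)$ in $H^*_\Gamma=H^*_G[U_0]$. The map $\mu$ has a section $i(h,z)=((h,1),z)$. The pullbacks $\mu^*$ and $i^*$ carry each of the two ideals into the other. They are $H^*_G$-linear, with $\mu^*U_0=U_0+U$, $i^*U_0=0$ and $i^*U=U_0$. So both preserve the degree and leading coefficient of a polynomial with leading coefficient $c$, and the two invariants agree.
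\end{proof}

\begin{example}\label{ex:k3}
Hitchin \cite{hit} found a free orientation preserving action of $G=\mathbb{Z}_2^2$ on a $K3$ surface. The quotient by a subgroup $H$ has $b_+=4/|H|-1$. So $H^+(K3)$ is the sum of the three non-trivial characters, and $e=xy(x+y)\neq0$ in $H^*_G=\mathbb{Z}_2[x,y]$. The spin structure is invariant and has $\delta=2>0$. Thus the splitting hypothesis cannot simply be deleted from (\ref{eq:bh}).
\end{example}

\subsection{The invariants $\Delta_{G,V}$}

\begin{definition}
For $X$ of type SWF and $V$ of type (1), set
\begin{align*}
\Delta_V(X)&=\inf\{\dim D\mid D\in R,\ X\preceq_VS^D\},\\
\beta(V)=\beta_\Gamma(V)&=\sup\{\dim D\mid D\in R,\ S^D\preceq_VS^0\}=-\Delta_V(S^0).
\end{align*}
Set $\Delta_{G,V}(Y,\s)=\Delta_V(SWF(Y,\s,g))-n(Y,\s,g)$.
\end{definition}

Lemma \ref{lem:formal} gives $\Delta_V(S^D\wedge X)=\Delta_V(X)+\dim D$, and
\begin{equation}\label{eq:mono}
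X\preceq_{V'}X'\quad\Longrightarrow\quad\Delta_{V\oplus V'}(X)\le\Delta_V(X').
\end{equation}
Together with Proposition \ref{prop:input}, these show that $\Delta_{G,V}(Y,\s)$ is independent of $g$ and prove Theorem \ref{thm:main}(1). Part (3) of that theorem is Lemma \ref{lem:coh} with $X'=S^D$, applied to each homogeneous component of $c$. From Lemma \ref{lem:formal}(4) and (\ref{eq:mono}) we get
\begin{equation}\label{eq:sandwich}
\dim D_--\beta(V)\le\Delta_V(X)\le\dim D_+-\beta(V),
\end{equation}
with $D_\pm$ independent of $V$. So $\Delta_V(X)$ is finite exactly when $\beta(V)$ is.

We record four properties of $\beta$. It is non-negative and does not decrease when $V$ is enlarged. It does not decrease on restriction to a subgroup of $G$. By Lemma \ref{lem:coh} for the group $S^1$, we have $\beta(0)=0$. Finally, if $V^G\neq0$ then $a_V$ is null, so $\beta(V)=\infty$.

\begin{remark}\label{rem:implies}
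Let $\partial W=Y$, and view $W$ as a cobordism from $\overline{Y}$ to $\emptyset$. Theorem \ref{thm:main}(1) reads $\delta(W,\s)\le-\Delta_{G,H^+(W)}(\overline{Y},\s)$. Suppose $G_{\s}$ is split and $ce\neq0$. By part (3), the right side is at most $-\delta_{G,ce}(\overline{Y},\s)$. It is also at most $-\delta_{G,e}(\overline{Y},\s)$, which is at most $\delta_{G,c}(Y,\s)$ by \cite[Theorem 4.4]{bh}. These are the two inequalities of \cite[Theorem 4.1(1)]{bh}.
\end{remark}

\subsection{Abelian extensions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $\chi$ range over the characters of $\Gamma$ of type (2). We have $\Gamma=\ker\chi\times S^1$, so $\chi$ is determined by its kernel. Hence
\begin{equation}\label{eq:abelian}
\dim D=\sum_\chi\dim D^{\ker\chi}\qquad(D\in R).
\end{equation}
Define
\[
\delta^{ab}_G(Y,\s)=\sum_\chi\delta\big(SWF(Y,\s,g)^{\ker\chi}\big)-n(Y,\s,g).
\]
By (\ref{eq:abelian}) and Proposition \ref{prop:input}(1), this is independent of $g$. If $b_+(W/G)=0$, then $H^+(W)^{\ker\chi}=0$. Taking fixed points in Proposition \ref{prop:input}(2) and using Lemma \ref{lem:coh} gives
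\[
\delta\big(SWF(Y_1,\s,g_1)^{\ker\chi}\big)+\dim D^{\ker\chi}\le\delta\big(SWF(Y_2,\s,g_2)^{\ker\chi}\big).
\]
The sum over $\chi$ is the required inequality.
\end{proof}

\section{Finiteness of the invariants}\label{sec:finite}

\subsection{The case of $p$-groups}

We use the Segal conjecture in the following form \cite{car,ahjm}. Let $P$ be a finite $p$-group and $T$ a finite $P$-spectrum, that is, a desuspension of a finite based $P$-CW complex by a representation. Let $E_n$ be the $n$-skeleton of a model for $EP$ of finite type. Then the natural map of $p$-completed equivariant stable cohomotopy groups
\begin{equation}\label{eq:segal}
\pi^0_P(T)^\wedge_p\longrightarrow\varprojlim_n\,\pi^0_P\big((E_n)_+\wedge T\big)^\wedge_p
\end{equation}
is an isomorphism. The groups being completed are finitely generated. We need only injectivity.

\begin{theorem}\label{thm:pgroup}
If $G$ is a $p$-group and $V^G=0$, then $\beta_\Gamma(V)<\infty$ for every extension $\Gamma$.
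\end{theorem}
\begin{proof}
We choose integers $n$ and $k$ depending only on $\Gamma$ and $V$, and then show that $\beta(V)<k+n/2$.

{\em Choice of $n$.} The group $\widehat{G}$ is a $p$-group with $V^{\widehat{G}}=0$. The degree on $\widehat{G}$-fixed points is a homomorphism $\pi^0_{\widehat{G}}(S^{-V})\to\mathbb{Z}$ sending $a_V$ to $1$. So $a_V$ is non-zero after $p$-completion. By (\ref{eq:segal}), for some $n$ the same is true of its image
\[
\gamma\in\pi^0_{\widehat{G}}\big((E_n)_+\wedge S^{-V}\big)=\pi^0(T).
\]
Here $T$ is the Thom spectrum of $-\mathcal{V}$ over the finite complex $B_n=E_n/\widehat{G}$, where $\mathcal{V}=E_n\times_{\widehat{G}}V$. The class $\gamma$ is the stable cohomotopy Euler class of $\mathcal{V}$. Choose $s$ with $\gamma\notin p^s\pi^0(T)$.

{\em Choice of $k$.} Let $\mathbb{Z}_p\subset S^1$ act trivially on $T$ and put $M=\pi^0_{\mathbb{Z}_p}(T)$. The unit spheres $S(\mathbb{C}^k)$ are skeleta of $E\mathbb{Z}_p$. By (\ref{eq:segal}), the kernels of
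\[
M^\wedge_p\to\pi^0_{\mathbb{Z}_p}\big(S(\mathbb{C}^k)_+\wedge T\big)^\wedge_p
\]
form a decreasing sequence of closed subgroups with zero intersection. Since $M^\wedge_p$ is compact, for some $k$ the kernel lies in the open subgroup $p^sM^\wedge_p$.

Now let $x$ be any stable $\mathbb{Z}_p$-map $S^{\mathbb{C}^k}\wedge T\to S^0$. Its restriction to $T$ vanishes on $S(\mathbb{C}^k)_+\wedge T$, so it lies in $p^sM$. Passing to fixed point maps is a homomorphism $M\to\pi^0(T)$. Hence the fixed point map of $x$ lies in $p^s\pi^0(T)$, and so it is not $\gamma$.

{\em The bound.} Suppose we have a map $f$ as in (\ref{eq:map}) with $\dim D\ge k+n/2$. Let $\mathcal{A},\mathcal{D}_0,\mathcal{D}_1$ be the bundles over $B_n$ associated to $A,D_0,D_1$. Since $S^1$ is central, $f$ induces a fibrewise $S^1$-map of sphere bundles
\[
S^{\mathcal{A}\oplus\mathcal{D}_0}\to S^{\mathcal{A}\oplus\mathcal{V}\oplus\mathcal{D}_1}.
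\]
The space of complex linear injections $D_1\oplus\mathbb{C}^k\to D_0$ is $2(\dim D-k)$-connected, and $\dim B_n\le n\le2(\dim D-k)$. So there is an injection of bundles $\mathcal{D}_1\oplus\mathbb{C}^k\to\mathcal{D}_0$. Restrict the fibrewise map along it.

Choose a real bundle $\mathcal{A}'$ and a complex bundle $\mathcal{D}'$ with $\mathcal{A}\oplus\mathcal{V}\oplus\mathcal{A}'\cong\mathbb{R}^l$ and $\mathcal{D}_1\oplus\mathcal{D}'\cong\mathbb{C}^t$. Suspend fibrewise by $\mathcal{A}'\oplus\mathcal{D}'$ and project the target, now a trivial bundle, to its fibre. The result is an $S^1$-map
\[
{\rm Th}(\mathcal{A}\oplus\mathcal{A}')\wedge S^{\mathbb{C}^{k+t}}\to S^l\wedge S^{\mathbb{C}^t}.
\]
As $T=\Sigma^{-l}{\rm Th}(\mathcal{A}\oplus\mathcal{A}')$, this is a stable map $S^{\mathbb{C}^k}\wedge T\to S^0$. Its $\mathbb{Z}_p$-fixed point map is induced by the inclusion $\mathcal{A}\oplus\mathcal{A}'\subset\mathbb{R}^l$, and so equals $\gamma$. This contradicts the choice of $k$.
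\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only part (2) remains. If $V^P=0$, restrict to $P$ and apply Theorem \ref{thm:pgroup} to get $\beta(V)<\infty$. If $V^G\neq0$ then $\beta(V)=\infty$. Now use (\ref{eq:sandwich}).
\end{proof}

\subsection{Construction of maps}

For $V$ of type (1), define subsets $\N_0(V)\subseteq\N_1(V)$ of $\N$ by
\begin{align*}
\N_0(V)&=\{N\mid V^N=0\},\\
\N_1(V)&=\{N\mid (V^N)^P=0\text{ for some }P\subseteq G_N\text{ of prime power order}\}.
\end{align*}
We will show that only the subgroups in $\N_1(V)$ obstruct the existence of maps (\ref{eq:map}), once $V$ is replaced by a fixed multiple.

\begin{lemma}\label{lem:transfer}
Suppose $V^P\neq0$ for every $P\subseteq G$ of prime power order. Let $Q$ be a finite based $\Gamma$-CW complex on which $\Gamma$ acts freely away from the base point. Then $a_V\wedge1\colon Q\to S^V\wedge Q$ becomes null-homotopic after a suspension of type (1).
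\end{lemma}
\begin{proof}
We stabilise by representations of type (1) only. For a subgroup $P$, let $[G/P]$ be the composite $S^0\to(G/P)_+\to S^0$ of the transfer and the projection. Its underlying degree is the index of $P$. If $V^P\neq0$, then $(G/P)_+\to S^0\to S^V$ is null, so $a_V\circ[G/P]=0$.

The indices of the subgroups of prime power order have no common factor. So some integer combination $\xi$ of the corresponding maps $[G/P]$ has degree one, and $a_V\circ\xi=0$. The map $1-\xi$ has degree zero, so it acts as zero on each $\Gamma_+\wedge S^k$. If $(1-\xi)^a$ vanishes on a subcomplex and $(1-\xi)^b$ on the quotient, then $(1-\xi)^{a+b}$ vanishes on the whole complex. Hence $(1-\xi)^b$ vanishes on $Q$ for some $b$, and $a_V\wedge1=(a_V\circ(1-\xi)^b)\wedge1=0$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $r$ be the number of conjugacy classes in $\N$. Let $D\in R$ satisfy $2\dim D^N\le\dim V^N$ for all $N\in\N_1(V)$. Then $S^D\preceq_{rV}S^0$.
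\end{proposition}
\begin{proof}
Write $D=D_0-D_1$. For $A$ of type (1) put $\Omega(A)=S(D_0)_+\wedge S^A$. Away from the base point, its isotropy groups lie in $\N$. Let $N_1,\dots,N_r$ represent the conjugacy classes in $\N$, with non-increasing orders. Let $\Omega_j(A)$ consist of the base point and the points with isotropy conjugate to one of $N_1,\dots,N_j$. This is a subcomplex. Put $T_j=S^{A\oplus D_1\oplus jV}$, and let
\[
x_j\colon\Omega(A)\to S^A\to T_j
\]
be the projection followed by the inclusion.

We prove by induction on $j$ that $x_j$ is null-homotopic on $\Omega_j(A)$ for some $A$. The case $j=r$ gives the proposition, because $S^A\to T_r$ then extends over the cofibre $S^{A\oplus D_0}$ of $\Omega(A)\to S^A$.

The case $j=0$ is trivial. Assume the claim for $j-1$. Then $x_{j-1}|_{\Omega_j(A)}$ factors up to homotopy through a map
\[
y\colon\Omega_j(A)/\Omega_{j-1}(A)\to T_{j-1},
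\]
and $x_j|_{\Omega_j(A)}$ factors through $a_V\wedge y$. Put $N=N_j$ and let $Q$ be the $N$-fixed set of this quotient. The quotient has a single orbit type away from the base point, so it equals $\Gamma_+\wedge_{N_\Gamma(N)}Q$. Therefore a $\Gamma$-map out of it is null-homotopic if its $N$-fixed point map is $\Gamma_N$-null-homotopic. The group $\Gamma_N$ acts freely on $Q$ away from the base point.

Suppose $N\in\N_1(V)$. The cells $\Gamma_N\times e^k$ of $Q$ satisfy
\[
k\le\dim A^N+2\dim D_0^N-2<\dim A^N+2\dim D_1^N+j\dim V^N.
\]
The right side is the dimension of the sphere $T_j^N$. So $(a_V\wedge y)^N$ is null-homotopic, and the claim holds with the same $A$.

Suppose $N\notin\N_1(V)$. By Lemma \ref{lem:transfer} for $\Gamma_N$, the map $(a_V\wedge y)^N$ becomes null-homotopic after suspension by $(A')^N$, where $A'$ is a large multiple of $\mathbb{R}[G]$. We have $\Omega_i(A\oplus A')\subseteq\Omega_i(A)\wedge S^{A'}$ for all $i$. So the restriction of $x_j$ to $\Omega_j(A\oplus A')$ factors up to homotopy through
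\[
\Omega_j(A\oplus A')/\Omega_{j-1}(A\oplus A')\to\big(\Omega_j(A)/\Omega_{j-1}(A)\big)\wedge S^{A'}\xrightarrow{a_V\wedge y\wedge1}T_j\wedge S^{A'}.
\]
This composite is null-homotopic on $N$-fixed points, hence null-homotopic. The claim holds with $A\oplus A'$.
\end{proof}

\subsection{The general criterion}

For $N\in\N$ let $\ell_N(D)=\dim D^N$, a linear functional on $R\otimes\mathbb{Q}$. Let $C_i(V)$ be the cone of non-negative rational combinations of the $\ell_N$ with $N\in\N_i(V)$.

\begin{theorem}\label{thm:cone}
Let $\Gamma$ and $V$ be arbitrary, and let $r$ be as in Proposition \ref{prop:exist}.
\begin{itemize}
\item[(1)] If the functional $\dim$ lies in $C_1(V)$, then $\beta(mV)<\infty$ for all $m$. Otherwise $\beta(mV)=\infty$ for all $m\ge r$.
\item[(2)] If $\dim$ lies in $C_0(V)$, then $\beta(mV)=0$ for all $m$. Otherwise $\beta(mV)\to\infty$ as $m\to\infty$.
\end{itemize}
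\end{theorem}
\begin{proof}
If $S^D\preceq_{mV}S^0$, then $\ell_N(D)\le\beta_{\Gamma_N}(mV^N)$ by Lemma \ref{lem:formal}(3). This bound is zero for $N\in\N_0(V)$. It is finite for $N\in\N_1(V)$, by restriction to $P$ and Theorem \ref{thm:pgroup}. Taking non-negative combinations proves the first assertion in each part.

If $\dim\notin C_i(V)$, Farkas' lemma gives $D\in R$ with $\dim D>0$ and $\ell_N(D)\le0$ for all $N\in\N_i(V)$. Let $k\ge1$. For $i=1$, Proposition \ref{prop:exist} gives $S^{kD}\preceq_{rV}S^0$. For $i=0$, we have $2\ell_N(kD)\le m\dim V^N$ for all $N\in\N$ once $m$ is large, so $S^{kD}\preceq_{rmV}S^0$. As $k$ is arbitrary, the second assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Every representation without fixed vectors embeds in a multiple of $V=\mathbb{R}[G]/\mathbb{R}$. So it suffices to apply Theorem \ref{thm:cone} to this $V$. Every proper subgroup of $G$ fixes a non-zero vector of $V$. Thus $\N_0(V)$ consists of the complements to $S^1$ in $\Gamma$. Similarly $\N_1(V)$ consists of the $N\in\N$ which are normal in $\Gamma$ and for which $\Gamma/NS^1$ has prime power order.

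If $\Gamma$ is abelian, then $\dim\in C_0(V)$ by (\ref{eq:abelian}). If $\Gamma/Z(\Gamma)$ has prime power order, apply (\ref{eq:abelian}) to $Z(\Gamma)$. The kernels which occur lie in $\N_1(V)$, so $\dim\in C_1(V)$.

Conversely, suppose $\dim\in C_i(V)$, and let $B$ be irreducible of type (2). Then $B^N\neq0$ for some $N\in\N_i(V)$. Since $N$ is normal, it acts trivially on $B$. For $i=0$ this means that $\Gamma$ acts on every $B$ by scalars. As $B_{\rm reg}$ is faithful, $\Gamma$ is abelian.

For $i=1$ it means that the image of $\Gamma$ in each $PU(B)$ has prime power order. By faithfulness, $\Gamma/Z(\Gamma)$ embeds in the product of these images, so $\Gamma$ is nilpotent. Hence $\widehat{G}$ is the product of its Sylow subgroups $\widehat{G}_p$. The irreducible representations of type (2) are the tensor products $\bigotimes_pB_p$, where $B_p$ is an irreducible representation of $\widehat{G}_p$ on which $\widehat{G}_p\cap S^1$ acts by scalar multiplication. If $\widehat{G}_p$ is non-abelian, faithfulness lets us choose $B_p$ of dimension greater than one. Then $p$ divides the order of the image in $PU(B)$. So at most one $\widehat{G}_p$ is non-abelian. The others are central in $\Gamma=\widehat{G}S^1$, and $\Gamma/Z(\Gamma)$ has prime power order.
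\end{proof}

\section{Branched covers of definite $4$-manifolds}\label{sec:branched}

In this section we prove Theorem \ref{thm:sharp}(2). The idea is that a surface whose monodromy is a commutator can be a branch locus even when its homology class is primitive, and such a surface contributes positively to $\delta$.

Let $\Gamma$ be non-abelian. Then so is $\widehat{G}$. Choose a commutator $k_0\neq1$ in $\widehat{G}$ and non-trivial generators $k_1,\dots,k_r$ of $\widehat{G}$. Let $o_i$ be the order of $k_i$, let $m_i$ be the order of its image in $G$, and put $d_i=o_i/m_i$.

\subsection{The branch locus}

Let $F$ be an oriented surface in an oriented $4$-manifold $M$. By a {\em meridian} we mean any element of $\pi_1(M\setminus F)$ represented by a positive normal circle joined to the base point by a path.

\begin{lemma}\label{lem:locus}
There is an integer $n_0\ge1$ with the following property. Let $n$ be a positive multiple of $n_0$, let $\mathcal{H}=\natural^l(S^1\times D^3)$ with $l\ge0$, and let $\rho_0\colon\pi_1(\mathcal{H})\to\widehat{G}$ be a homomorphism. Then the interior of $M=\mathcal{H}\#^n\CPbar$ contains disjoint closed oriented surfaces $F_0,\dots,F_r$, possibly disconnected, with union $F$. There is a homomorphism $\rho\colon\pi_1(M\setminus F)\to\widehat{G}$, equal to $\rho_0$ on $\pi_1(\partial M)$, such that:
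\begin{itemize}
\item[(1)] $\rho$ sends the meridians of $F_i$ to conjugates of $k_i$, and the images of all the meridians generate $\widehat{G}$;
\item[(2)] the class $f\in H^2(M;\mathbb{Z})$ dual to $F_0$ takes the value $1$ on each of the $n$ standard generators of $H_2(M;\mathbb{Z})$, while $[F_i]=0$ for $i\ge1$;
\item[(3)] there are only finitely many meridians.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E$ be the disc bundle over $S^2$ of Euler number $o_0$. The group $\pi_1(\partial E)=\mathbb{Z}_{o_0}$ is generated by the fibre circle. Attach $E$ to $B\widehat{G}$ by a map $\partial E\to B\widehat{G}$ sending this circle to $k_0$. Also attach a $2$-disc along $k_i$ for each $i\ge1$. The resulting space $\mathcal{B}$ is simply connected.

The fibre disc of $E$ and the $r$ further discs form a basis of $H_2(\mathcal{B},B\widehat{G};\mathbb{Z})$. The boundary of the first is zero in $H_1(B\widehat{G};\mathbb{Z})$, since $k_0$ is a commutator. So it lifts to a class $v\in H_2(\mathcal{B};\mathbb{Z})=\pi_2(\mathcal{B})$. Let $\eta\colon S^3\to S^2$ be the Hopf map. The collapse
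\[
\mathcal{B}\to\mathcal{B}/B\widehat{G}\simeq(S^2\cup_{\pm o_0\eta}e^4)\vee\bigvee_{i=1}^rS^2
\]
is a rational homology equivalence of simply connected spaces, so it is injective on $\pi_3\otimes\mathbb{Q}$. It sends $v$ to the bottom cell of the first summand. Hence $v\circ\eta\in\pi_3(\mathcal{B})$ has finite order, and we let $n_0$ be this order.

Up to homotopy, $Z=\#^n\CPbar$ is a wedge of $n$ two-spheres with a $4$-cell attached along minus the sum of their Hopf maps. If $n_0$ divides $n$, the map equal to $v$ on each sphere therefore extends to $\phi\colon Z\to\mathcal{B}$. Make $\phi$ transverse to the zero section of $E$ and to the centres of the discs. Let $F_0,\dots,F_r$ be their preimages. The complement in $\mathcal{B}$ of the zero section and the centres retracts to $B\widehat{G}$. So $\phi$ induces $\rho\colon\pi_1(Z\setminus F)\to\widehat{G}$, sending meridians of $F_i$ to conjugates of $k_i$. Property (2) holds by the choice of $v$.

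Take the connected sum with $\mathcal{H}$ away from $F$, and extend $\rho$ by $\rho_0$. Add to each $F_i$ a small unknotted sphere. This adds a free generator to the fundamental group, which we send to $k_i$. Now (1) holds.

To arrange (3) we attach tubes. Given two meridians of $F_i$, their paths combine to an arc with ends on $F_i$, which we may take to be embedded. Attach an oriented tube to $F_i$ along this arc. The class $[F_i]$ is unchanged. By van Kampen's theorem, the effect on the fundamental group of the complement is to identify the two meridians (compare \cite{boy}). If they have the same image under $\rho$, then $\rho$ descends.

For each $i$ and each conjugate $k$ of $k_i$, choose a meridian $\mu_{i,k}$ of $F_i$ with image $k$. Use tubes to identify one meridian of each component of $F_i$ with the appropriate $\mu_{i,k}$. Use finitely many further tubes to impose
\[
\gamma\,\mu_{i,k}\,\gamma^{-1}=\mu_{i,\rho(\gamma)k\rho(\gamma)^{-1}}
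\]
for all $i,k$ and all $\gamma$ in a finite generating set of $\pi_1(M\setminus F)$. The finite set $\{\mu_{i,k}\}$ is now closed under conjugation, and so contains every meridian.
\end{proof}

\subsection{The spin$^c$-structure}

Let $\widehat{M}\to M$ be the branched $\widehat{G}$-cover defined by $\rho$. Put $C=\widehat{G}\cap S^1$, and let $\pi\colon\widetilde{M}=\widehat{M}/C\to M$ be the associated branched $G$-cover. Both covers are smooth and connected. A {\em $\Gamma$-equivariant} spin$^c$-structure will mean one to which $\Gamma$ lifts, with $S^1$ acting by scalar multiplication.

\begin{lemma}\label{lem:spinc}
There is a $\Gamma$-equivariant spin$^c$-structure $\mathfrak{t}$ on $\widetilde{M}$ with
\[
c_1(\mathfrak{t})=\frac{u}{m_0}\,\pi^*f\in H^2(\widetilde{M};\mathbb{Q}).
\]
Here $u\in(-1,1]$ depends only on $k_0$, and $u=1$ if and only if $d_0=1$.
\end{lemma}
\begin{proof}
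By Lemma \ref{lem:locus}(2), $M$ has a spin$^c$-structure $\s_M$ with $c_1(\s_M)=f$. We first lift it to $\widetilde{M}$, much as in \cite[Proposition 2.3]{bar2}. Give a tubular neighbourhood of $F$ the almost complex structure $TF\oplus\nu_F$, and give its preimage the corresponding invariant one. Over $F_i$ the differential $d\pi$ is complex linear, and its determinant vanishes to order $m_i-1$ along $\pi^{-1}(F_i)$.

Near $F$ we can write $\s_M$ as the canonical spin$^c$-structure twisted by a line bundle $\lambda$. Near $\pi^{-1}(F)$ take the canonical structure twisted by $\pi^*\lambda$. Use $d\pi$ to glue it to $\pi^*\s_M$ on the complement of $\pi^{-1}(F)$. This gives a spin$^c$-structure $\mathfrak{t}_0$ to which $G$ lifts. The surface $\pi^{-1}(F_0)$ is rationally dual to $\pi^*f/m_0$, and the other $\pi^{-1}(F_i)$ are rationally trivial. So
\[
c_1(\mathfrak{t}_0)=\pi^*f-\frac{m_0-1}{m_0}\,\pi^*f=\frac{1}{m_0}\,\pi^*f.
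\]

Next we construct a $\Gamma$-equivariant line bundle. Let $\widehat{F}_i\subset\widehat{M}$ be the preimage of $F_i$. Let $L_i$ be the $\widehat{G}$-equivariant line bundle dual to $\widehat{F}_i$. It restricts to the normal bundle on $\widehat{F}_i$ and is equivariantly trivial on the complement. The stabiliser in $C$ of any point of $\widehat{F}_i$ is the central subgroup $C_i=\langle k_i^{m_i}\rangle$, of order $d_i$. It acts on all the normal lines by the same faithful character. Choose $j_i$ with $-d_i<j_i\le0$ so that the $j_i$-th power of this character is the inclusion $C_i\subset S^1$. Then $j_i=0$ if and only if $d_i=1$.

Let $\widehat{G}\times S^1$ act on $\bigotimes_iL_i^{j_i}$, with $S^1$ acting by scalars. Consider the subgroup $\{(z,z^{-1})\mid z\in C\}$, the quotient by which is $\Gamma$. By the choice of $j_i$, its point stabilisers act trivially on the fibres. So the bundle descends to a $\Gamma$-equivariant line bundle $L$ on $\widetilde{M}$, which we may give an invariant smooth structure. Pulling back to $\widehat{M}$ shows that $c_1(L)=(j_0/o_0)\pi^*f$ rationally. Take $\mathfrak{t}=\mathfrak{t}_0\otimes L$ and $u=1+2j_0/d_0$.
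\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
For the closed examples put $W_0=G\times S^4$, with the $\Gamma$-equivariant spin$^c$-structure $\s_0$ induced from $S^4$. For the others put $W_0=[0,1]\times Y$, with $\s_0$ pulled back from $Y$. In both cases $\delta(W_0,\s_0)=0$, and $G$ acts freely outside a subset of codimension at least two.

For a $G$-space $X$ with connected quotient, write $\Pi(X)=\pi_1(EG\times_GX)$. Choose a wedge of circles generating $\Pi(W_0)$, embedded in the interior of the free part of $W_0/G$. Let $\mathcal{H}$ be a regular neighbourhood of it, with preimage $\widetilde{\mathcal{H}}\subset W_0$. As $\pi_1(\mathcal{H})$ is free, the monodromy $\pi_1(\mathcal{H})\to G$ lifts to a homomorphism $\rho_0$ to $\widehat{G}$. Apply Lemma \ref{lem:locus} and set
\[
W=(W_0\setminus{\rm int}\,\widetilde{\mathcal{H}})\cup_{\partial\widetilde{\mathcal{H}}}\widetilde{M}.
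\]
Then $W$ is connected and $W/G\cong(W_0/G)\#^n\CPbar$. In particular $b_+(W/G)=0$.

We check that $b_1(W)=0$. By van Kampen's theorem and the choice of $\mathcal{H}$, the group $\pi_1(M\setminus F)$ surjects onto $\Pi(W)$. The meridians therefore form a finite, conjugation invariant subset of $\Pi(W)$, and they have finite order. By Dietzmann's lemma \cite[14.5.7]{rob}, such a set generates a finite normal subgroup $\Lambda$. We have $\Pi(W)/\Lambda=\Pi(W_0)$. By Lemma \ref{lem:locus}(1), $\Lambda$ surjects onto $G$. So $\pi_1(W)=\ker(\Pi(W)\to G)$ surjects onto $\Pi(W_0)$ with finite kernel. Hence $H^1(W;\mathbb{R})\cong H^1(W_0;\mathbb{R})^G=0$.

On $\partial\widetilde{\mathcal{H}}$, the $\Gamma$-equivariant structures $\s_0$ and $\mathfrak{t}$ differ by a line bundle pulled back from $\partial\mathcal{H}$. Both have rationally trivial $c_1$ there, and $H^2(\partial\mathcal{H};\mathbb{Z})$ is torsion free. So this line bundle is trivial, and the two structures glue to a $\Gamma$-equivariant spin$^c$-structure $\s$ on $W$. Averaging a connection over $\Gamma$ identifies $\Gamma$ with $G_{\s}$.

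It remains to compute $\delta$. We have $f^2=-n$, so $c_1(\s)^2=-n|G|u^2/m_0^2$. By Novikov additivity, $\sigma(W)$ is the signature of the closed manifold obtained by capping $\widetilde{M}$ with $\widetilde{\mathcal{H}}$. The signature formula for branched covers \cite{hir} gives
\[
\sigma(W)=|G|\Big(\sigma(M)-\frac13\sum_i\big(1-m_i^{-2}\big)F_i\cdot F_i\Big)=-n|G|\Big(1-\frac13\big(1-m_0^{-2}\big)\Big).
\]
Therefore
\[
\delta(W,\s)=\frac{n|G|}{8}\left(\frac23\Big(1-\frac{1}{m_0^2}\Big)+\frac{1-u^2}{m_0^2}\right).
\]
Both terms in the bracket are non-negative. They vanish together only if $m_0=d_0=1$, which would mean $k_0=1$. So $\delta(W,\s)\to\infty$ as $n\to\infty$ through multiples of $n_0$.
\end{proof}

\section{Prime power covers of knots}\label{sec:knots}

Let $q$ be a prime power and $G=\mathbb{Z}_q$. Let $Y$ be the $q$-fold cyclic branched cover of a knot $K\subset S^3$, with its distinguished spin$^c$-structure $\s_0$ \cite[\S2]{bar2}. The extension is abelian since $G$ is cyclic. Write $\sigma_j$ for the Tristram--Levine signature of $K$ at $e^{2\pi ij/q}$, and put $\sigma^{(q)}=\sum_{j=1}^{q-1}\sigma_j$.

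Call an integer $g\ge0$ {\em allowed} if $g+\sigma_j/2\ge0$ for $1\le j<q$. For such $g$, let $V_g$ be the real representation with $V_g^G=0$ whose complexification contains the $j$-th character $g+\sigma_j/2$ times. Define $\Theta^{(q)}(K)$ to be the least allowed $g$ with
\[
\Delta_{G,V_g}(\overline{Y},\s_0)=\sigma^{(q)}/8.
\]

\begin{theorem}
$\Theta^{(q)}$ is a concordance invariant and $\Theta^{(q)}(K)\le g_4(K)$. If $q$ is prime, then $\Theta^{(q)}(K)\ge\theta^{(q)}(K)$, where $\theta^{(q)}$ is the invariant of \cite{bar2}.
\end{theorem}
\begin{proof}
Let $W$ be the $q$-fold cover of $D^4$ branched over a connected surface of genus $g$ bounded by $K$. By \cite[Lemma 2.2, Proposition 2.3]{bar2}, $b_1(W)=0$ and $\s_0$ extends to an invariant $\s$. The invariant part of $H^2(W;\mathbb{C})$ is zero. The $j$-th eigenspace has dimension $2g$, by an Euler characteristic count, and signature $\sigma_j$ \cite{vir}. So $g$ is allowed, $H^+(W)\cong V_g$ and $\delta(W,\s)=-\sigma^{(q)}/8$.

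View $W$ as a cobordism from $\overline{Y}$ to $\emptyset$. Theorem \ref{thm:main} gives $\Delta_{G,V_g}(\overline{Y},\s_0)\le\sigma^{(q)}/8$. Now view $\overline{W}$ as a cobordism from $\emptyset$ to $\overline{Y}$. This gives the reverse inequality, since $\beta(V_g\oplus H^+(\overline{W}))=0$ by Theorem \ref{thm:tri}. Hence $\Theta^{(q)}(K)\le g$.

By the same results of \cite{bar2}, a concordance yields an equivariant cobordism with $b_2=0$. Theorem \ref{thm:main}, applied in both directions, shows that its ends have the same invariants $\Delta_{G,V}$. The $\sigma_j$ are concordance invariants because $q$ is a prime power. So $\Theta^{(q)}$ is one too.

Finally let $q$ be prime and $\mathbb{F}=\mathbb{Z}_q$. Let $x$ be the polynomial generator of $H^*_G$, and let $b$ be the least degree of a power $c$ of $x$ for which $\delta_{G,c}(\overline{Y},\s_0)$ takes its minimum value $\sigma^{(q)}/8$. By definition (see also \cite[\S2.3]{bh2}),
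\[
\theta^{(q)}(K)=\max\Big\{0,\ \frac{b-\sigma^{(q)}/2}{q-1}\Big\}.
\]
Take $g=\Theta^{(q)}(K)$. The class $e(V_g)$ is a non-zero multiple of a power of $x$. So Theorem \ref{thm:main}(3) gives $b\le\dim V_g=(q-1)g+\sigma^{(q)}/2$, that is, $\theta^{(q)}(K)\le g$.
\end{proof}

\end{document}
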